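# In-place integer sorting with read-only keys of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschini, Muthukrishnan and Pătrașcu showed that $n$ keys of $O(\log n)$ bits can be sorted stably in linear time with $O(1)$ extra words, even if the keys may only be read and swapped. We extend this theorem to all key lengths. Keys of $c\log n$ bits can be sorted in this way in expected time $O(n(\log 2c)^{2/3})$, where $c$ need not be constant. For every key length the expected time is also $O(n(\log n\log\log n)^{1/3})$, improving on $O(n\log n)$. For keys that may be overwritten, we make their black-box in-place transformation deterministic for every word length.

## 1. Introduction

### Model

The input is an array of $n$ records with $w$-bit integer keys, where $w\ge\log n$. Logarithms are binary. An *in-place* algorithm has $O(1)$ registers of $O(w)$ bits and no other memory. Keys are *read-only* if the only operations on the array are reading a key and swapping two records.

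Addition, subtraction, multiplication, integer division, comparisons, shifts and Boolean operations take unit time. As with fusion trees, we allow $O(1)$ precomputed words that depend only on $w$; ours are computable in time polynomial in $w$. Randomized algorithms may draw random words and must always be correct. We assume throughout that $n$ exceeds a suitable constant.

### Previous results

With linear extra space, the best bounds valid for all $w$ are $O(n\sqrt{\log\log n})$ expected time (Han and Thorup [11]) and $O(n\log\log n)$ deterministic time (Han [10]). Stable in-place comparison sorting takes $O(n\log n)$ time [17].

Franceschini, Muthukrishnan and Pătrașcu [7] proved two results on in-place integer sorting.

* For $w=O(\log n)$, stable sorting takes $O(n)$ time, even with read-only keys. For $w=c\log n$, applying this digit by digit gives $O(cn)$.
* If keys may be overwritten, the time of any RAM sorting algorithm can be matched stably and in place. This transformation is deterministic only for polylogarithmic $w$. For longer words it uses randomized signature sort.

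Chan, Munro and Raman [5] match any RAM sorting algorithm in the related "restore" model, using $O(n^\varepsilon)$ extra words.

To our knowledge, the best in-place bound for read-only keys has therefore been $O(n\min\{c,\log n\})$. This is no better than comparison sorting once $w\ge\log^2 n$.

### New results

Put $c=w/\log n$ and $\rho=\log(2c)\ge1$.

**Theorem 1.** For every $w\ge \log n$, an array of $n$ records with read-only keys can be sorted stably and in place

(a) in expected time $O\big(n\cdot\min\{\rho^{2/3},\ \sqrt{\rho\log\log n},\ 1+\log n/\log w\}\big)$;

(b) deterministically in time $O\big(n\cdot\min\{c,\ \log w\log\log n,\ 1+\log n/\log w\}\big)$.

The case $c=O(1)$ is the linear bound of [7]. The table gives the time per key in other cases, up to constant factors. Its third row comes from balancing the last two terms of each minimum.

| Key length | Previous | New, expected | New, deterministic |
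|---|---|---|---|
| $c\log n$, $2\le c\le\log n$ | $c$ | $(\log c)^{2/3}$ | $\min\{c,(\log\log n)^2\}$ |
| $\log^a n$, constant $a\ge2$ | $\log n$ | $(\log\log n)^{2/3}$ | $(\log\log n)^2$ |
| arbitrary | $\log n$ | $(\log n\log\log n)^{1/3}$ | $(\log n\log\log n)^{1/2}$ |
| $n^{\Omega(1)}$ | $\log n$ | $1$ | $1$ |

The obstacle is that a swap stores only $O(\log n)$ bits, whereas fast algorithms for long keys write whole words to memory. We show that this is the only obstacle.

A *narrow sorter* receives $m$ immovable read-only keys and outputs their indices in sorted order, breaking ties arbitrarily. It has $O(1)$ registers of $O(w)$ bits and $m^{O(1)}$ uninitialized memory cells of $O(\log m)$ bits.

**Theorem 2.** Suppose a narrow sorter runs in (expected) time $m\,\tau(m,w)$, where $\tau\ge1$. Then, for some constant $\varepsilon>0$, read-only keys can be sorted stably and in place in (expected) time $O(n\,\tau(\lfloor n^\varepsilon\rfloor,w))$. The reduction is deterministic.

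Conversely, any in-place algorithm for read-only keys gives a narrow sorter with the same time bound: perform its swaps on an array of indices.

**Theorem 3.** Suppose a word-RAM algorithm sorts $m$ integers of $w$ bits in (expected) time $t(m)\ge m$ using $m^{O(1)}$ words, where $t(m)/m$ is nondecreasing. Fix $\delta>0$. Then $n$ records can be sorted stably and in place in (expected) time $O(t(n))$, with $O(n)$ swaps, while temporarily overwriting at most $n^\delta$ keys. The reduction is deterministic for every $w$.

With [10], this gives deterministic stable in-place sorting in $O(n\log\log n)$ time for every word length.

There are two main new ingredients. Lemma 6 builds a constant-time random-access memory from arbitrary distinct keys. Lemma 10 performs $k$ prefix searches of $k$ rounds each in $O(k)$ total expected time, using only narrow tables.

## 2. Tools

**(T1) In-place primitives.** The following take deterministic linear time in place:

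* exchanging two adjacent segments (a *rotation*);
* stable merging [17];
* stable partitioning around a key [12];
* selecting the key of a given rank while preserving the order of equal keys [13].

As in [7], we run these by swaps. A record that would be held in a temporary variable is instead left in a vacated array position. Bottom-up merging gives a stable in-place $O(N\log N)$ mergesort.

**(T2) A separating prime** (cf. [8]). Given $d$ distinct $O(w)$-bit integers and $z\ge d+w$, some prime $p=O(z^4)$ gives them distinct residues. Indeed, the product of their differences has only $O(z^3)$ prime factors. Exhaustive search finds $p$ in $O(z^8)$ time with $O(1)$ registers.

**(T3) Multiply-shift hashing** [6]. Let $\lambda\le L$, and let $\alpha$ be a uniformly random odd number below $2^L$. Let $H(y)$ be the top $\lambda$ bits of the $L$-bit number $\alpha y\bmod 2^L$. Two distinct $L$-bit numbers collide with probability at most $2^{1-\lambda}$.

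**(T4) Word operations.** The position $\operatorname{msb}(x)$ of the highest set bit is computable in $O(1)$ time [9]. Also, if $0\le h_r<2^\lambda$ and $(k+1)\lambda<F$, then

$$\Big(\sum_{r<k}h_r2^{rF}\Big)\bmod\big(2^{F-\lambda}-1\big)=\sum_{r<k}h_r2^{r\lambda}.\tag{1}$$

This holds because $2^F\equiv2^\lambda$ and the right side is smaller than the modulus.

## 3. From narrow memory to no memory

### 3.1 Sorting long segments with a small sorter

**Lemma 4.** A segment of $N$ records, cut into $r$ nonempty pieces, can be rearranged into any prescribed order of the pieces in $O(N)$ time. This uses swaps and $O(r)$ cells of $O(\log N)$ bits.

*Proof.* Represent the unfinished suffix as a set of fragments, each with a start and a length. Keep the fragments in two doubly linked lists, one in current order and one in target order. Let $\Phi$ be the first fragment in target order. Let $f$ be its length and $a$ its distance from the start of the suffix.

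If $a\le f$, rotate $\Phi$ with the $a$ records before it. If $a>f$, swap $\Phi$ with the first $f$ records of the suffix. In the second case, first split the fragment that straddles the end of those $f$ records, if there is one.

Either way, at most $f$ other fragments move, so the step and its list updates take $O(f)$ time. Now $\Phi$ is in its final position and is deleted from the lists. Each step creates at most one fragment and deletes one, so there are never more than $r+1$. ∎

**Lemma 5.** Let $m$ be sufficiently large and $N\le m^{O(1)}$. A segment of $N$ records can be sorted stably by swaps, using $O(\lceil N/m\rceil)$ calls to a procedure that returns the sorted order of $m$ keys. The additional cost is $O(N+m)$ deterministic time and $O(m)$ cells of $O(\log m)$ bits.

*Proof.* If $N\le m$, pad the input virtually by repeating a key and make one call. Number the distinct keys in increasing order and counting-sort the indices by these numbers. This gives the stable permutation, which we apply by following its cycles.

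If $N>m$, we use regular sampling [18]. Put

$$k=\min\{\lfloor m^{1/3}\rfloor,\lceil6N/m\rceil\},\qquad L=\lceil N/k\rceil,\qquad s=\lceil L/k\rceil.$$

Cut the segment into $k$ runs of length at most $L$ and sort them recursively. Let $\prec$ order the records by key and then by current position. This is the desired stable order.

Sample every $s$-th record of each run. Sort the positions of these at most $k^2$ samples by $\prec$, and take every $k$-th sample as a splitter. This defines at most $k+1$ buckets, each containing at most $k$ samples. A bucket with $a_i$ samples from run $i$ has at most $(a_i+1)s$ records from that run. Since $k^2\le N$, its size is at most

$$2ks\le 2N/k+2+2k\le6N/k.$$

Scan the runs to find their $O(k^2)$ intersections with the buckets. By Lemma 4, arrange these pieces by bucket, and within each bucket by run. This preserves the order of equal keys. Finally, sort each bucket recursively.

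Apart from recursion, this takes $O(N)$ time and $O(k^2)$ cells. The subproblems have total size $2N$. Each has size at most $m$ or is smaller than $N$ by a factor $\Omega(m^{1/3})$. Hence the depth is constant, and the sizes of all subproblems sum to $O(N)$. A subproblem of size $N'>m$ has $O(N'/m)$ children, so there are $O(N/m)$ leaves. ∎

### 3.2 Memory made of records

**Lemma 6.** Suppose a contiguous *pool* holds $d\ge0$ records with distinct keys, and let $z=d+w$. In $O(z^{10})$ deterministic time we can set up, in place, a memory of $z^{1/3}$ cells of any prescribed width $O(\log z)$. Reads and writes take $O(1)$ time, and their only effect on the array is to permute the pool.

*Proof.* If $d\le w$, the whole memory fits in a register. So assume $d>z/2$.

Find a separating prime $p$ for the pool by (T2); necessarily $p\ge d$. Let $v$ be the largest power of two with $9v^2\le d$. For $\alpha,\beta\in\mathbb Z_p$, put

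$$g(x)=\big((\alpha x+\beta)\bmod p\big)\bmod v.$$

For uniformly random $\alpha,\beta$, the values of $g$ on the pool are pairwise independent. Fix $j<v$. The number of pool keys with $g(x)=j$ has mean $\nu\ge d/(2v)\ge2v$ and variance at most $\nu$. By Chebyshev's inequality, it is below $v$ with probability at most $4/\nu\le8/(9v)$.

By a union bound, some pair $(\alpha,\beta)$ makes every value occur at least $v$ times. Find such a pair by exhaustive search, in time $O(p^2vd)=O(z^{10})$.

In $O(d^2)$ time, arrange $v^2$ pool records as a $v\times v$ matrix in which every key in column $j$ has $g$-value $j$. Each row stores one number below $v$: it stores $j$ when its entries in columns $0$ and $j$ have been exchanged. To read the row, evaluate $g$ on its first key. To write it, read it, undo the exchange, and make the new exchange.

This gives $\Omega(\sqrt z)$ cells of $\Omega(\log z)$ bits. Combine a constant number of them for each required cell. ∎

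We also need a larger but slower memory, obtained by bit stealing [15, 7].

**Lemma 7.** In $O(n)$ time, stable in-place sorting reduces to stably sorting one segment, called the *middle*, with the help of $s=\lceil n/\log n\rceil$ extra bits. Each bit can be read or written in $O(1)$ time.

*Proof.* Select the $s$-th smallest key $x$ and the $s$-th largest key $y$. Stably partition the array around both, separating out the keys equal to each. Fewer than $s$ keys are below $x$, and fewer than $s$ are above $y$. Mergesort these two groups in $O(n)$ time.

If $x=y$, the array is sorted. Otherwise only the keys strictly between $x$ and $y$ remain to be sorted, and they form the middle. For $i\le s$, the $i$-th records from the two ends of the array lie outside the middle and have different keys. Their order stores one bit. Restore these pairs at the end. ∎

### 3.3 Proof of Theorem 2

Let the narrow sorter use at most $m^\kappa$ cells, where $\kappa\ge1$. Put $Z=\lceil n^{1/20}\rceil$ and $m=\lfloor n^{1/(80\kappa)}\rfloor$.

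A memory of $Z^{1/3}$ cells of $O(\log n)$ bits is enough to run Lemma 5 with this sorter on up to $n$ records, in time $O(n\,\tau(m,w))$. If $w\ge Z$, this memory fits in a register and we are done.

Otherwise apply Lemma 7. We will either collect a large pool or exploit the shortage of distinct keys. Put $b=\lceil\log n\rceil^3\le w^3$. Maintain the middle as three consecutive segments $B\,P\,U$, with $B$ and $P$ initially empty. The invariants are:

1. The keys of $P$ are distinct, and every key of $B$ occurs in $P$.
2. $B$ is a sequence of *blocks*, each consisting of $b$ records with equal keys.
3. In the concatenation $P\,B\,U$, equal keys appear in their original order.

Write $d=|P|$, $z=d+w$ and $N=z^{10}$. While $z<Z$ and $|U|\ge N$, perform the following iteration.

Find a separating prime $p$ for $P$, and build the memory of Lemma 6. Call the first $N$ records of $U$ the *window*. Sort the window stably by key modulo $p$. This takes $O(N)$ time by Lemma 5, because radix sort orders $\lfloor z^{1/4}\rfloor$ residues in linear time and space. Next sort $P$ by residue. A simultaneous scan of $P$ and the window, comparing full keys, now decides which of two cases holds.

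*Case 1: some key of the window is not in $P$.* Rotate the first such record to the front of the window and add it to $P$. No earlier record of the middle has this key, so the invariants are preserved.

*Case 2: every key of the window is in $P$.* Then the window consists of at most $d$ runs of equal keys. Split each run into a head, whose length is a multiple of $b$, and a tail of length less than $b$. Move all tails to the right end of the window by rotating the accumulated tails past each head in turn. This costs $O(N+d^2b)=O(N)$. Then rotate $P$ past the heads, which join $B$. The tails stay in $U$. The invariants are preserved, and $B$ grows by at least $N-db\ge N/2$.

Each iteration costs $O(N)$. Case 1 occurs at most $Z$ times, for a total of $O(Z^{11})=O(n)$. Case 2 is paid for by the growth of $B$, for a total of $O(n)$.

When the loop ends, rotate the segments into the order $P\,B\,U$.

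* If $z=Z$, build the memory of Lemma 6 on $P$. Sort $BU$ by Lemma 5 with the given narrow sorter.
* Otherwise $|U|<Z^{10}=O(\sqrt n)$, and we mergesort $U$. To sort $B$, stably mergesort its at most $n/b$ block indices by key, storing them in the stolen bits. This needs $O((n/b)\log n)=o(n/\log n)$ bits and $O((n/b)\log^2n)=O(n)$ time. Apply the resulting permutation by block swaps in $O(n)$ time, and merge $B$ with $U$.

Finally, sort $P$ and merge it stably with the rest of the middle. By invariant 3, the result is stable. ∎

## 4. Deterministic narrow sorters

In Sections 4 and 5, $n$ is the input size of the narrow sorter, so cells have $O(\log n)$ bits.

The first lemma uses a dynamic fusion node, due to Pătrașcu and Thorup [16] and building on [1, 9]. We give a short construction that visibly needs only $O(1)$ wide registers.

**Lemma 8.** In narrow memory, $m\le n$ keys can be sorted deterministically in time $O(m(1+\log m/\log w))$.

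*Proof.* First, a fixed constant-depth circuit of unbounded fan-in NOR gates can be evaluated in $O(1)$ time, provided it has $S\le\sqrt w$ gates and inputs. To evaluate a layer, copy the vector of known values into $S$ fields of $S+2$ bits by one multiplication. Mask with the precomputed adjacency matrix. Add $2^S-1$ to each field, so that its bit $S$ becomes the OR of the gate's inputs. Gather these bits by (1) and complement them.

Let $k=\lfloor w^\gamma\rfloor$ for a small constant $\gamma>0$. We build a priority queue with $k$ slots and constant time per operation. The lemma then follows by $k$-way mergesort on indices.

Slot $i$ refers to its key $x_i$ by index. For every pair of occupied slots, a register stores the outcome of comparing $x_i$ with $x_j$, and the position $D_{ij}=\operatorname{msb}(x_i\oplus x_j)$, where $\operatorname{msb}(0)=-1$. The nonnegative $D_{ij}$ are the branching positions of a binary trie, so they take fewer than $k$ distinct values. Another register holds the mask $M$ of these positions.

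To insert $x$ into a nonempty queue:

1. Find $p$ with $k<p\le k^4$ such that the positions in $M$ are distinct modulo $p$. It exists because their differences have at most $k^2\log w$ prime factors in total.
2. Compute $(x\wedge M)\bmod(2^p-1)$. For each position $a$ in $M$, bit $a\bmod p$ of the result is bit $a$ of $x$.
3. Find a slot $j$ such that $x$ and $x_j$ agree at every position $D_{ij}\ge0$. One exists: descend the compacted trie following the bits of $x$. The relevant bits of $x_j$ are determined by the stored comparisons.
4. Read $x_j$, compare it with $x$, and compute $a=\operatorname{msb}(x\oplus x_j)$. If $a\ge0$, add $a$ to $M$.
5. For each $i$ with $D_{ij}>a$, give the pair $(x_i,x)$ the data of $(x_i,x_j)$. For every other $i$, give it the data of $(x_j,x)$. This is correct because step 3 excludes $D_{ij}=a\ge0$.

To delete the minimum, find it from the stored comparisons, free its slot, and remove from $M$ the at most one position that no longer occurs.

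Steps 2 and 4 and the updates of $M$ are word operations. Everything else is a fixed formula that quantifies over slots, moduli and residues, compares $O(\log w)$-bit numbers, and reduces them modulo numbers $p\le k^4$. Each such reduction can be done by splitting the number into $O(1/\gamma)$ digits below $k$ and applying Horner's rule, with a truth table for each step.

These operations therefore have circuits of depth $O(1/\gamma)$ and size $k^{O(1)}$, with exponent independent of $\gamma$. Choose $\gamma$ so that the size is at most $\sqrt w$. ∎

By Lemma 8, the time is linear when $w>n$. For the rest of Sections 4 and 5 we assume $w\le n$, so a bit position fits in a cell.

The *code* of a prefix $y$ of an $\ell$-bit string is the $(\ell+1)$-bit number $y10\cdots0$. Distinct prefixes have distinct codes, and we always hash a prefix through its code. A prefix is stored as a reference to a string together with a length.

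**Lemma 9.** There is a deterministic narrow sorter with time $O(n\log w\log\log n)$.

*Proof.* We split overflowing buckets, in the manner of [2, 11]. Consider a set of $m$ keys. If $m\le w^{20}$, use Lemma 8. Otherwise put $\sigma=\lceil m^{1/20}\rceil\ge w$ and $h=\lceil m/\sigma\rceil$.

Maintain a sorted list of distinct pivots, initially empty. Keep one bucket for each pivot and one for each gap that the pivots determine. Insert the keys one at a time. When a gap bucket reaches size $h$, make its median a pivot and split the bucket in $O(h)$ time. The new gap buckets have at most $h/2$ keys each, so there are at most $2\sigma$ splits.

After each split, rebuild a dictionary of the $O(\sigma^2)$ binary prefixes of the pivots. It is a table indexed by residues modulo a separating prime. Each prefix stores the ranks of the first and last pivots that extend it. By (T2), all rebuilds take $O(\sigma^{17})=O(m)$ time.

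To locate a key, find its longest prefix in the dictionary by binary search on the length [19], checking each lookup against the referenced pivot. Either the key is a pivot, or its next bit places it immediately before or after all pivots with that prefix. This takes $O(\log w)$ time.

The final gap buckets have at most $m^{19/20}$ keys each. Recursing on them gives $O(\log\log n)$ levels. ∎

## 5. A randomized narrow sorter

Pad the keys virtually to length $W$, the least power of two with $W\ge w$. Let $\ell_0$ be the power of two in $[16\log n,32\log n)$.

An *item* is a substring of a key, stored as an index and an offset. A *task* of size $m$ and length $\ell$ asks us to sort $m$ items of $\ell$ bits each, where $\ell$ is a power of two. A task is *short* if $\ell\le\ell_0$. Short tasks of total size at most $n$ can be solved together in $O(n)$ time, by radix sorting the pairs (task number, value).

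To *reduce* a task means to produce subtasks and later assemble its solution from theirs. The cost of a reduction includes both stages. Only narrow cells are kept between the stages.

### 5.1 The sampling step

Each item will move either to a smaller task or to a much shorter one, a dichotomy familiar from Beame and Fich [4]. The point of the next lemma is that the length drops by a factor exponential in $k$, at constant cost per item.

**Lemma 10.** Let $k\ge1$ be an integer with

$$k\ell\le W,\qquad 2^k\ell_0\le\ell,\qquad 64k^2\le\log m.$$

A task of size $m\le n$ and length $\ell$ reduces, in expected time $O(m)$, to tasks of total size at most $m$. One of them has length $\ell/2^k$. The others have length $\ell$ and size at most $m^{1-1/(64k)}$.

*Proof.* View each item as a string of $Q=2^k$ characters of $u=\ell/Q$ bits. Put

$$g=\Big\lfloor\frac{\log m}{16k}\Big\rfloor,\qquad G=2^g,\qquad\lambda=8g.$$

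Then $g\ge4k$, $g\ge(\log m)/(32k)$, $Q\le G$ and $2^{k\lambda}\le\sqrt m$.

**Classes.** Draw $G^2$ items independently and uniformly at random. Let $T$ be the trie of their prefixes with $0,\dots,Q-1$ characters. It has at most $G^3$ nodes. Build it, with sorted child lists, by brute force in $O(G^6)=O(m)$ time.

For an item $x$, let $j(x)$ be the number of characters in its longest prefix in $T$. The *label* of $x$ is its prefix with $j(x)+1$ characters. Items with the same label form a *class*.

A label is not in $T$, but all its proper prefixes are. So a class consists of all items that extend its label, and it is an interval of the sorted order. If the label has $Q$ characters, the items of the class are equal. Otherwise call the class *open*. An open class contains no sampled item.

Cut the sorted order into at most $G$ intervals of $\lceil m/G\rceil$ items and a shorter remainder. With probability at least $1-Ge^{-G}\ge1/2$, every full interval contains a sample. In that case each open class has size at most

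$$2m/G\le m/\sqrt G\le m^{1-1/(64k)}.$$

We show below how to compute all $j(x)$ in expected time $O(m)$, for any fixed sample. Given these values, group the items by label in expected time $O(m)$, using hashing with chaining and (T3). If some open class is larger than $2m/G$, start again with a new sample.

**Subtasks and assembly.** From each open class, set aside one minimum item, as in [14]. The rest of the class, if nonempty, is a subtask. One further subtask, of length $u$, contains the last character of each distinct label. The total size is at most $m$.

To assemble the answer, attach each label to its parent in $T$ as a leaf. Distribute the sorted last characters stably among these parents, which orders the new leaves at every node. Merge them with the node's sorted children in $T$. A depth-first traversal now lists the classes in order. For each open class, output its minimum and then its sorted subtask. All this takes $O(m)$ time.

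**Computing $j(x)$.** Draw a $\lambda$-bit multiply-shift function $H$ on codes, with multiplier $\alpha$, until it is injective on $T$. A draw fails with probability at most $G^{-2}$. Build two tables in $O(m)$ time.

* The first maps each hash value to its node of $T$, if any. Comparing a prefix with that node gives an *exact* membership test in $O(1)$ time.
* The second, $E$, maps each $k$-tuple of hash values to $k$ bits that say which of the values lie in $H(T)$. It has at most $\sqrt m$ entries.

Consider the following search for an item $x$. Start with $j=0$. For $i=k-1,\dots,0$, add $2^i$ to $j$ if the prefix of $x$ with $j+2^i$ characters hashes into $H(T)$.

The search returns $j(x)$ unless some prefix of $x$ outside $T$ collides with a node of $T$. Conditioning on injectivity at most doubles probabilities, so this has probability at most

$$2\cdot Q\cdot G^3\cdot2G^{-8}\le4G^{-4}.$$

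Check the result with two exact tests. If it is wrong, repeat the search with exact tests in $O(k)$ time. Since $k\le G$, checking and repairing take expected time $O(1)$ per item.

**Running $k$ searches at once.** It remains to run the hashed search for $k$ items $x_0,\dots,x_{k-1}$ in $O(k)$ total time. Use $k$ fields of $F=2\ell+2$ bits. These fit in a register because $k\ell\le W$. Put

$$I=\sum_{r<k}2^{rF},\qquad I'=\sum_{r<k}2^{r(F-1)},\qquad X=\sum_{r<k}x_r2^{rF}.$$

Field $r$ of a register $J$ holds the current value $j_r$. Field $r$ of a register $K$ holds $2^{\ell-j_ru}$. Initially $J=0$ and $K=2^\ell I$. Round $i$ is as follows, where $\gg$ is a right shift:

$$\begin{aligned}
K'&\gets K\gg(2^iu),\\
Y&\gets2\big(X\wedge(2^\ell I-K')\big)+K',\\
V&\gets\big((\alpha Y)\gg(\ell+1-\lambda)\big)\wedge\big((2^\lambda-1)I\big),\\
e&\gets E\big[V\bmod(2^{F-\lambda}-1)\big],\\
S&\gets(eI')\wedge I,\qquad M\gets(2^F-1)S,\\
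J&\gets J+2^iS,\qquad K\gets(K'\wedge M)\vee(K\wedge\neg M).
\end{aligned}$$

We check the six lines in order.

1. Since $j_r+2^i<Q$, no bit leaves its field.
2. Field $r$ of $Y$ is the code of the prefix of $x_r$ with $j_r+2^i$ characters.
3. The product of $\alpha$ and a code is below $2^F$, so field $r$ of $V$ is the hash of that code.
4. Equation (1) applies, because $(k+1)\lambda\le\log m<F$. So bit $r$ of $e$ is the answer for $x_r$.
5. In $eI'$, bit $a$ of $e$ is copied to the positions $a+r(F-1)=rF+(a-r)$. These positions are distinct over all pairs $(a,r)$, and are multiples of $F$ exactly when $a=r$. So field $r$ of $S$ is the answer for $x_r$.
6. Exactly the searches with a positive answer advance.

Loading the items, running the $k$ rounds and unpacking $J$ each take $O(k)$ time. Process all items in groups of $k$, padding the last group. The total is $O(m)$. ∎

### 5.2 The signature step

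For small tasks we use the signature sort of Andersson, Hagerup, Nilsson and Raman [3]. As Han and Thorup [11] observed, small tasks admit short signatures. We verify that the method works in narrow memory.

**Lemma 11.** Let $q$ be a power of two with $2\le q\le\sqrt{\log n}$. Consider tasks that are not short, each of size at most $\mu=n^{1/q}$, with total size at most $n$. In expected total time $O(n)$, each task can be reduced to at most one task of no greater size, with its length $\ell$ replaced by $u=\max\{\ell/q,\ell_0\}$.

*Proof.* View the items of a task as strings of $Q=\ell/u\le q$ characters. Hash the characters to $\lambda=\lceil5\log\mu\rceil$ bits by (T3). Since $q\le\mu$, the task contains at most $\mu^2$ characters. The probability that two distinct ones collide is therefore at most $1/\mu$.

The *signature* of an item is the concatenation of its hashed characters. It is computed in $O(1)$ time: hash the even and the odd characters with one multiplication each, and gather the results by (1). The equation applies because $(Q+1)\lambda\le9\log n<u$. The same inequality shows that a signature fits in a cell. Radix sort all items by (task number, signature).

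For each adjacent pair within a task, use (T4) to check that the items and their signatures have longest common prefixes with the same number of characters. If a check fails, solve that task by mergesort. For a task of size $m$, this has expected cost $O(m\log m/\mu)=O(m)$.

Suppose all checks pass. Then the two prefix lengths agree for every pair in the task. Indeed, the length for two signatures is the minimum over the adjacent pairs between them. The length for the two items is at least this minimum, and it cannot exceed the length for their signatures.

The compacted trie of the signatures is thus the compacted trie of the items, up to the order of children. Build it in linear time from the adjacent prefix lengths, using a stack. Equal items share a leaf.

At each branching node, take the first actual character of each outgoing edge and set aside the smallest. The remaining characters, over all nodes, form the new task. Their number is one less than the number of leaves. Their sorted order determines the order of the children at every node, and a traversal completes the solution. ∎

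### 5.3 Combining the steps

**Proposition 12.** There is a narrow sorter with expected time $O(n\min\{\rho^{2/3},\sqrt{\rho\log\log n}\})$.

*Proof.* Fix an integer $t\ge1$ and a threshold $\mu\ge2^{64t^2}$. Start with the task of size $n$ and length $W$. As long as some unreduced task is not short and has size above $\mu$, apply Lemma 10 to it with

$$k=\min\{t,\ W/\ell,\ \log(\ell/\ell_0)\}.$$

Each level of the resulting tree has total size at most $n$, and so has expected cost $O(n)$. The leaves also have total size at most $n$.

Consider a path from the root, and note that $W/\ell_0\le2^\rho$. Among the steps on the path that shorten the items:

* at most $\rho/t$ have $k=t$;
* at most $1+\log t$ have $k=W/\ell$, since $W/\ell\le t$ at such a step and then at least doubles;
* at most one has $k=\log(\ell/\ell_0)$, since it produces a short task.

Every other step multiplies $\log m$ by at most $1-1/(64t)$. The depth is therefore

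$$O\Big(\frac{\rho}{t}+t\log\Big(2+\frac{\log n}{\log\mu}\Big)\Big).\tag{2}$$

*Case $\rho\le(\frac14\log\log n)^3$.* Take $t=\lceil\rho^{1/3}\rceil$, $q=2^t$ and $\mu=n^{1/q}$. For large $n$ we have $q\le\sqrt{\log n}$ and $\log\mu\ge\sqrt{\log n}\ge64t^2$. The depth (2) is $O(\rho/t+t^2)$.

At most $\lceil\rho/t\rceil$ rounds of Lemma 11 make all remaining tasks short, and one radix sort solves them. The total expected time is $O(n\rho^{2/3})$. In this case $\rho^{2/3}\le\sqrt{\rho\log\log n}$.

*Case $\rho>(\frac14\log\log n)^3$.* Take $t=\lceil\sqrt{\rho/\log\log n}\rceil$ and $\mu=2^{64t^2}$. The depth (2) is $O(\sqrt{\rho\log\log n})$, which in this case is also $O(\rho^{2/3})$.

Since $t^2=O(\log w)$, we have $\mu=w^{O(1)}$. Lemma 8 therefore solves each leaf of size at most $\mu$ in linear time. The other leaves are short.

In both cases we assemble the solutions from the leaves upward. There are $O(\log n)$ levels, and each keeps $O(n)$ narrow cells. ∎

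## 6. Proofs of Theorems 1 and 3

**Theorem 1.** Least-significant-digit radix sort on indices is a deterministic narrow sorter with time $O(mw/\log m)$. Apply Theorem 2 to the best of this sorter and those of Lemmas 8 and 9. For part (a), also allow the sorter of Proposition 12. Replacing $n$ by $\lfloor n^\varepsilon\rfloor$ multiplies $c$ by $O(1)$ and adds $O(1)$ to $\rho$, so the stated bounds follow. ∎

**Theorem 3.** We may assume $\delta\le1/3$. If $w\ge n^\delta$, Theorem 1(b) already gives $O(n)$ time without overwriting any key.

Otherwise apply Lemma 7 and put $r=\lfloor n^\delta\rfloor$. If the middle has at most $r$ records, mergesort it. If it has more, copy its first $r$ keys into the stolen bits. They occupy $rw\le n^{2/3}$ bits, so they fit. Their key fields now serve as $r$ words of ordinary memory.

Let the given algorithm use at most $m^\kappa$ words, where $\kappa\ge1$, and put $m=\lfloor n^{\delta/(2\kappa)}\rfloor$. If it expects zeroed memory, use standard lazy initialization, at constant-factor cost.

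Two calls to the algorithm give the sorted order of $m$ keys. Sort first by the low half of each key and then by the high half, each time appending the key's position in the current order. These numbers fit in a word because $\log m\le w/6$.

Lemma 5 now sorts the rest of the middle within the $r$ available words, in time $O((n/m)\,t(m))=O(t(n))$. Restore the $r$ keys, mergesort their records, and merge them stably with the rest of the middle. The given algorithm moves no records, and all other work takes $O(n)$ time, so there are $O(n)$ swaps. ∎

## 7. Limitations

Our algorithms use multiplication and division, which the algorithm of [7] for $O(\log n)$-bit keys does not need. For read-only keys we also do not reach the $O(n\sqrt{\log\log n})$ bound known for writable keys. By Theorem 2 and its converse, that bound is attainable exactly when a narrow sorter attains it.
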